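\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}

\title[Determinants of Laplacians]{Determinants of Laplacians for large genus via the mean value inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z_0$ be the Selberg zeta function of a closed hyperbolic surface of genus $g$. We give a short proof of the theorems of He and Wu on Weil-Petersson averages of $\log\det(\Delta_X)$, with a better rate, by showing that
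\begin{enumerate}
\item on every surface, $|\log Z_0'(1)|$ is bounded, up to a logarithmic factor, by the integral of the reciprocal area of the largest embedded disc about a point;
\item for $1\leq\beta<2$, the $L^\beta$ norm of $\log Z_0'(1)$ for the Weil-Petersson probability measure is $O\big(g^{1/2}(\log g)^{3/2}\big)$.
\end{enumerate}
The argument needs neither a uniform spectral gap nor a count of non-simple closed geodesics.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ denotes a closed hyperbolic surface of genus $g\geq2$, $A=4\pi(g-1)$ its area, and
\[0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots\]
the eigenvalues of its Laplacian $\Delta_X$. The series $\zeta_X(z)=\sum_{j\geq1}\lambda_j^{-z}$ continues analytically to $z=0$, and the \emph{regularized determinant} is $\det(\Delta_X)=e^{-\zeta_X'(0)}$. D'Hoker-Phong \cite{DP86} and Sarnak \cite{Sar87} proved that
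\begin{equation}\label{e-det}
\log\det(\Delta_X)=E\cdot A+\log Z_0'(1),
\end{equation}
where $E\approx0.0538$ is a universal constant and $Z_0$ is the Selberg zeta function. For $s>1$ the latter is the product
\[Z_0(s)=\prod_{\gamma\in\mathcal P}\prod_{k=0}^\infty\left(1-e^{-(s+k)\ell(\gamma)}\right)\in(0,1)\]
over the set $\mathcal P$ of oriented primitive closed geodesics, and it has a simple zero at $s=1$.

Write $\E$ for the average over the moduli space $\M_g$ with respect to the Weil-Petersson volume $dX$. Naud \cite{Nau23} showed that $\log\det(\Delta_X)/A$ tends to $E$ in probability as $g\to\infty$, and that its moments of order $\beta<1$ converge. This was strengthened in \cite[Theorems 1 and 2]{HW24}.

\begin{thm*}[He-Wu]\leavevmode
\begin{enumerate}
\item[(a)] For some $\delta\in(0,1)$, one has $\E\big[|\log Z_0'(1)|/A\big]=O(g^{-\delta})$.
\item[(b)] The moment $\E\big[|\log\det(\Delta_X)/A|^\beta\big]$ tends to $E^\beta$ as $g\to\infty$ if $0<\beta<2$, and is infinite for every $g$ if $\beta\geq2$.
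\end{enumerate}
\end{thm*}

\noindent He and Wu note that their method allows $\delta>0.1$. It splits the heat trace according to time and to the length and topology of closed geodesics. Besides several estimates of Naud, it relies on three results of Wu-Xue \cite{WX22}: a polynomial bound for the probability that $\lambda_1$ is small, the counting theorem for filling geodesics, and bounds for averages of sums over subsurfaces. Without any of these, we prove the following.

\begin{theorem}\label{t-main}
If $0<\beta<2$, then for all $g\geq2$,
\[\E\left[\left|\frac{\log Z_0'(1)}{4\pi(g-1)}\right|^\beta\right]^{1/\beta}=O\left(\frac{(\log g)^{3/2}}{\sqrt g}\right),\]
with an implied constant depending only on $\beta$. If $\beta\geq2$, the left side is infinite.
\end{theorem}

\noindent The case $\beta=1$ gives (a) for every $\delta<\frac12$; we do not claim that $\frac12$ is optimal. Part (b) follows from Theorem \ref{t-main} and \eqref{e-det}, by Minkowski's inequality if $\beta\geq1$ and by $\big||a|^\beta-|b|^\beta\big|\leq|a-b|^\beta$ if $\beta<1$.

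Theorem \ref{t-main} comes from an inequality valid on every surface. For $x\in X$, let $r(x)$ be the injectivity radius at $x$ and $B(x)$ the embedded open disc of radius $r(x)$ about $x$. With $\sys(X)$ the length of a shortest closed geodesic, put
\[I(X)=\int_X\frac{dx}{\area(B(x))},\qquad \sigma(X)=\min\{\sys(X),1\}.\]
Since $\area(B(x))\leq A$, we have $I(X)\geq1$.

\begin{theorem}\label{t-det}
Every closed hyperbolic surface $X$ of genus $g$ satisfies
\[|\log Z_0'(1)|\leq 6\,I(X)\log\frac{4\pi(g-1)}{\sigma(X)}.\]
\end{theorem}

\noindent The main step is Lemma \ref{l-key}. The logarithmic derivative of $Z_0$ is the integral of a sum of subharmonic functions, so the mean value inequality on $B(x)$ bounds the contribution of all closed geodesics at once. After integration $\lambda_1$ appears only inside a logarithm, where Cheeger's inequality is enough. Finally, the injectivity radius is realized by simple loops, so averaging $I(X)$ requires only Mirzakhani's formula for a single simple curve and the standard volume bounds.

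Several ingredients have precedents. The logarithmic dependence on $\lambda_1$ is already used in Naud's moment bound \cite{Nau23}. Gross-Lachman-Nachmias \cite{GLN24} bound small eigenvalues and heat traces by the related integral $\int_X\min\{r(x),1\}^{-2}dx$. In \cite{GLN26} they deduce, without a spectral gap, that $\log\det(\Delta_X)/A$ converges along Benjamini-Schramm convergent sequences whose short geodesics satisfy a uniform integrability condition. Jorgenson-Kramer-Smajlovi\'c-Spilioti \cite{JKSS26} bound $\log Z_0'(1)$ through the heat kernel in terms of the spectral gap, the systole and the area of the thin part, and obtain a power saving in probability. They apply a mean value inequality to a different object, the Bergman kernel. Averaging over disjoint translates of a disc is itself a classical device in the theory of Poincar\'e series. Controlling the injectivity radius of a random surface by simple closed geodesics is an idea of Mirzakhani \cite{Mir13}; see also Monk \cite{Mon22}. For $\beta\geq2$ we follow \cite{HW24}, with the Euler product in place of the heat trace; the underlying blow-up of $\log Z_0'(1)$ was found by Wolpert \cite{Wol87}.

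\subsection*{Notations.} We write $f_1\prec f_2$ if $f_1\leq Cf_2$, where $C$ may depend on the exponents $\beta,p,q$ and on nothing else. For a function $f$ on $\M_g$ we set $\|f\|_p=\E[|f|^p]^{1/p}$. We abbreviate $I=I(X)$ and $\sigma=\sigma(X)$. The letter $\alpha$ always denotes an unoriented \emph{simple} closed geodesic of $X$.

\subsection*{Plan of the paper.} Section \ref{s-pre} states the background results that we use. Theorem \ref{t-det} is proved in Section \ref{s-det}, and Theorem \ref{t-main} is deduced from it in Section \ref{s-main}.

\section{Preliminary}\label{s-pre}

\subsection{The resolvent and the Selberg zeta function}
For the facts in this subsection see \cite[Chapters 1, 5 and 10]{Iwa02}; our Laplacians are non-negative. Write $X=\Gamma\backslash\HH$. The variables $u>0$ and $s>1$ are always related by
\[u=s(s-1).\]
The kernel $G_u(z,w)$ of $(\Delta_\HH+u)^{-1}$ is a positive function of $d(z,w)$. Off the diagonal it is smooth and satisfies $-\Delta_\HH G_u=uG_u>0$, so it is subharmonic there in each variable. The kernel of $(\Delta_X+u)^{-1}$ is $\sum_{\gamma\in\Gamma}G_u(z,\gamma w)$. Set
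\begin{equation}\label{e-D}
D(u)=\frac{d}{du}\log Z_0(s)=\frac1{2s-1}\sum_{\gamma\in\mathcal P}\sum_{k=0}^\infty\frac{\ell(\gamma)}{e^{(s+k)\ell(\gamma)}-1}>0.
\end{equation}
Selberg's unfolding of the hyperbolic conjugacy classes gives
\begin{equation}\label{e-unfold}
D(u)=\int_{\Gamma\backslash\HH}\ \sum_{\gamma\in\Gamma\setminus\{1\}}G_u(z,\gamma z)\,dz,
\end{equation}
and his trace formula for the difference of the resolvents at $u$ and $2$ reads
\begin{equation}\label{e-trace}
\begin{aligned}
D(u)-D(2)={}&\sum_{j=0}^\infty\left(\frac1{\lambda_j+u}-\frac1{\lambda_j+2}\right)\\
&-(2g-2)\sum_{k=0}^\infty\left(\frac1{s+k}-\frac1{2+k}\right).
\end{aligned}
\end{equation}
Since $Z_0(s)/u\to Z_0'(1)$ as $u\to0$, for every $u>0$ we have
\begin{equation}\label{e-start}
\log Z_0'(1)=\log Z_0(s)-\log u-\int_0^u\left(D(v)-\frac1v\right)dv.
\end{equation}

\subsection{A crude bound for the first eigenvalue}
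Cheeger's inequality \cite[Chapter 8]{Bus92} states that $\lambda_1\geq h^2/4$, where
\[h=\inf_C\frac{\ell(C)}{\min\{\area(X_1),\area(X_2)\}}\]
and $C$ ranges over the finite disjoint unions of smooth simple closed curves that divide $X$ into two parts $X_1,X_2$. It has the following well-known consequence.

\begin{lemma}\label{l-cheeger}
For every $X$, we have $\lambda_1\geq\sigma^2/A^2$.
\end{lemma}

\begin{proof}
If some component of $C$ is not contractible, then $\ell(C)\geq\sigma$ and the quotient is at least $2\sigma/A$. Otherwise each component bounds a disc, whose area is at most its perimeter by the isoperimetric inequality in $\HH$. Any two of these discs are nested or disjoint, so the complement of their union is connected. Hence they cover $X_1$ or $X_2$, and the quotient is at least $1$. Thus $h\geq2\sigma/A$.
\end{proof}

\subsection{Weil-Petersson averages over simple closed geodesics}
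Let $V_{g,n}(t_1,\dots,t_n)$ be the Weil-Petersson volume of the moduli space of genus $g$ surfaces with geodesic boundary lengths $t_1,\dots,t_n$. Put $V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. For a single curve, Mirzakhani's integration formula \cite{Mir07,Mir13} says that for every Borel function $f\geq0$,
\begin{equation}\label{e-MIF}
\begin{aligned}
&\int_{\M_g}\sum_\alpha f(\ell(\alpha))\,dX\\
&\qquad=\int_0^\infty f(t)\Big(c_0V_{g-1,2}(t,t)+\sum_{1\leq i\leq g/2}c_iV_{i,1}(t)V_{g-i,1}(t)\Big)t\,dt,
\end{aligned}
\end{equation}
where the $c_i\in(0,1]$ are symmetry factors. The volumes are polynomials with non-negative coefficients \cite{Mir07}. By \cite[Proposition 3.1]{MP19} and \cite[Lemma 3.3 and Theorem 3.5]{Mir13} respectively,
\[\frac{V_{g,n}(t_1,\dots,t_n)}{V_{g,n}}\leq\prod_{i=1}^n\frac{\sinh(t_i/2)}{t_i/2},\qquad V_{g-1,2}+\sum_{1\leq i\leq g/2}V_{i,1}V_{g-i,1}\prec V_g.\]
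Substituting these in \eqref{e-MIF} gives
\begin{equation}\label{e-mean}
\E\Big[\sum_\alpha f(\ell(\alpha))\Big]\prec\int_0^\infty f(t)\,\frac{\sinh^2(t/2)}{t}\,dt.
\end{equation}
We also use that, by the Collar Lemma \cite[Theorem 4.1.6]{Bus92}, at most $3g-3$ geodesics $\alpha$ have $\ell(\alpha)\leq1$.

\section{Proof of Theorem \ref{t-det}}\label{s-det}
We first bound the integrand in \eqref{e-start} from both sides.

\begin{lemma}\label{l-key}
For every $u>0$,
\[D(u)-\frac1u\leq\frac{I}{\lambda_1+u}.\]
\end{lemma}

\begin{proof}
Fix $x\in X$ and a lift $z\in\HH$. Let $B\subset\HH$ be the open disc of radius $r(x)$ about $z$, and let $b$ be its area. The value at $z$ of a positive subharmonic function on $B$ is at most its average over $B$. Indeed, in the disc model centered at $z$ the function is subharmonic in the Euclidean sense, and hyperbolic area is rotation invariant.

For $\gamma\in\Gamma\setminus\{1\}$ the discs $B$ and $\gamma B$ are disjoint, so $G_u(w,\gamma w')$ is subharmonic in each variable on $B\times B$. Averaging in one variable and then in the other,
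\[G_u(z,\gamma z)\leq\frac1{b^2}\int_B\int_BG_u(w,\gamma w')\,dw\,dw'.\]
Sum over $\gamma\neq1$ and add the positive term $\gamma=1$ on the right. This gives
\[\sum_{\gamma\neq1}G_u(z,\gamma z)\leq\frac1{b^2}\left\langle(\Delta_X+u)^{-1}\one_{B(x)},\one_{B(x)}\right\rangle_{L^2(X)}.\]
The projection of $\one_{B(x)}$ to the constants has squared norm $b^2/A$, and its projection to their orthogonal complement has squared norm at most $b$. Therefore
\[\sum_{\gamma\neq1}G_u(z,\gamma z)\leq\frac1{Au}+\frac1{b\,(\lambda_1+u)}.\]
Now integrate over $x\in X$ and apply \eqref{e-unfold}.
\end{proof}

\begin{lemma}\label{l-upper}
For $0<u\leq2$ we have $D(u)-\frac1u\geq-2g$, and consequently
\begin{equation}\label{e-upper}
\log Z_0'(1)\leq\log Z_0(s)-\log u+2gu.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{e-trace}, $D(2)$ and the terms with $j\geq1$ are non-negative, and the term $j=0$ is $\frac1u-\frac12$. The sum over $k$ is at most $\sum_{k\geq0}\big(\frac1{1+k}-\frac1{2+k}\big)=1$. Hence $D(u)-\frac1u\geq-\frac12-(2g-2)\geq-2g$, and \eqref{e-upper} follows from \eqref{e-start}.
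\end{proof}

\begin{proof}[Proof of Theorem \ref{t-det}]
Take $u=\frac1{2g}$ in \eqref{e-upper}. Since $Z_0(s)<1$,
\[\log Z_0'(1)\leq\log(2g)+1\leq\log A.\]
As $I\geq1\geq\sigma$, this proves the upper bound.

For the lower bound take $s=1+1/\sigma$, so that $2\leq u\leq2/\sigma^2$ and $(s-1)\ell(\gamma)\geq1$ for all $\gamma\in\mathcal P$. Apply $-\log(1-e^{-t})\leq1/(e^t-1)$ to each factor of $Z_0(s)$. By \eqref{e-D} and Lemma \ref{l-key},
\[-\log Z_0(s)\leq(s-1)(2s-1)D(u)\leq2uD(u)\leq2(1+I)\leq4I.\]
By Lemmas \ref{l-key} and \ref{l-cheeger},
\[\int_0^u\left(D(v)-\frac1v\right)dv\leq I\log\left(1+\frac u{\lambda_1}\right)\leq I\log\frac{3A^2}{\sigma^4}.\]
Inserting both estimates in \eqref{e-start}, and using $I\geq1$ and $6e^4\leq A^4$, we obtain
\[-\log Z_0'(1)\leq I\left(4+\log\frac2{\sigma^2}+\log\frac{3A^2}{\sigma^4}\right)\leq6I\log\frac A\sigma.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-main}

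\subsection{Estimate of $I(X)$}
For $L>0$ define
\[J_L=J_L(X)=\sum_{\ell(\alpha)\leq L}\frac{\pi\,\ell(\alpha)}{\sinh^2(\ell(\alpha)/2)}.\]
The weight cancels the density in \eqref{e-mean}, so
\begin{equation}\label{e-J}
\E[J_L]\prec L.
\end{equation}

\begin{lemma}\label{l-cyl}
For every $X$ and every $L>0$,
\[\int_{\{2r(x)\leq L\}}\frac{dx}{\sinh^2r(x)}\leq J_L.\]
\end{lemma}

\begin{proof}
For each $\alpha$ let $C_\alpha\to X$ be the annular cover with core $\alpha$. It has coordinates $(\rho,\tau)\in\R\times(\R/\ell(\alpha)\mathbb Z)$, where $\rho$ is the signed distance to the core, and area element $\cosh\rho\,d\rho\,d\tau$.

Suppose that $2r(x)\leq L$. Choose a lift $z$ of $x$ and $\gamma\in\Gamma$ with $d(z,\gamma z)=2r(x)$. The segment from $z$ to $\gamma z$ projects to a non-contractible loop, which is simple because its two halves are distinct radii of $B(x)$. This loop is therefore freely homotopic to a simple closed geodesic $\alpha$ \cite[Theorem 1.6.6]{Bus92}, with $\ell(\alpha)\leq L$ and $C_\alpha=\langle\gamma\rangle\backslash\HH$. If $y\in C_\alpha$ is the image of $z$, the displacement formula for $\gamma$ \cite[Theorem 7.35.1]{Bea83} reads
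\[\sinh r(x)=\sinh(\ell(\alpha)/2)\cosh\rho(y).\]
So every $x$ in the domain of integration has a preimage $y$ satisfying this identity in some $C_\alpha$ with $\ell(\alpha)\leq L$. The covering maps are local isometries, so the integral is at most
\[\sum_{\ell(\alpha)\leq L}\int_0^{\ell(\alpha)}\!\!\int_{-\infty}^\infty\frac{\cosh\rho\,d\rho\,d\tau}{\sinh^2(\ell(\alpha)/2)\cosh^2\rho}=J_L.\qedhere\]
\end{proof}

\begin{proposition}\label{p-I}
For $1\leq p<2$ we have $\|I\|_p\prec\sqrt{g\log g}$.
\end{proposition}

\begin{proof}
Since $\area(B(x))=2\pi(\cosh r(x)-1)\leq A$, every point satisfies $2r(x)\leq L:=2\log(4g)$. Moreover,
\[\frac1{2\pi(\cosh r-1)}=\frac{\cosh r+1}{2\pi\sinh^2r}\leq
\begin{cases}1/\sinh^2r,& r\leq\frac12,\\ 1/\sinh r,& r\geq\frac12.\end{cases}\]
Lemma \ref{l-cyl} and the Cauchy-Schwarz inequality on $X$ then give
\[I\leq\int_{\{2r(x)\leq1\}}\frac{dx}{\sinh^2r(x)}+\int_X\frac{dx}{\sinh r(x)}\leq J_1+\sqrt{AJ_L}.\]
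By \eqref{e-J},
\[\big\|\sqrt{AJ_L}\big\|_p\leq\big\|\sqrt{AJ_L}\big\|_2=\sqrt{A\,\E[J_L]}\prec\sqrt{g\log g}.\]
The sum $J_1$ has at most $3g-3$ terms, each at most $4\pi/\ell(\alpha)$. By H\"older's inequality and \eqref{e-mean},
\[\E[J_1^p]\prec g^{p-1}\,\E\Big[\sum_{\ell(\alpha)\leq1}\ell(\alpha)^{-p}\Big]\prec g^{p-1}\int_0^1t^{1-p}\,dt\prec g^{p-1}.\]
Thus $\|J_1\|_p\prec g^{1-1/p}\leq\sqrt g$, and the proposition follows.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{t-main}]
Suppose first that \underline{$0<\beta<2$}. Choose $p\in[1,2)$ with $p>\beta$, and define $q>0$ by $\frac1\beta=\frac1p+\frac1q$. A shortest closed geodesic is simple, so \eqref{e-mean} gives
\[\E\big[|\log\sigma|^q\big]\leq\E\Big[\sum_{\ell(\alpha)\leq1}|\log\ell(\alpha)|^q\Big]\prec\int_0^1t\,|\log t|^q\,dt\prec1.\]
Hence $\|\log(A/\sigma)\|_q\prec\log g$. By Theorem \ref{t-det}, H\"older's inequality and Proposition \ref{p-I},
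\[\|\log Z_0'(1)\|_\beta\leq6\,\|I\|_p\,\|\log(A/\sigma)\|_q\prec\sqrt g\,(\log g)^{3/2}.\]
Dividing by $4\pi(g-1)$ proves the first assertion.

Suppose now that \underline{$\beta\geq2$}, and fix $g$. If $\ell(\alpha)\leq1$, keeping only the factors of $Z_0(2)$ that belong to one orientation of $\alpha$ gives
\[-\log Z_0(2)\geq\sum_{k=0}^\infty e^{-(2+k)\ell(\alpha)}=\frac{e^{-2\ell(\alpha)}}{1-e^{-\ell(\alpha)}}\geq\frac{e^{-2}}{\ell(\alpha)}.\]
On the other hand, \eqref{e-upper} with $u=s=2$ gives $-\log Z_0(2)\leq|\log Z_0'(1)|+4g$. There are at most $3g-3$ such $\alpha$, so
\[\sum_{\ell(\alpha)\leq1}\ell(\alpha)^{-\beta}\leq(3g-3)\,e^{2\beta}\big(|\log Z_0'(1)|+4g\big)^\beta.\]
By \eqref{e-MIF}, the integral of the left side over $\M_g$ is at least
\[c_0V_{g-1,2}\int_0^1t^{1-\beta}\,dt=\infty.\]
Since $V_g$ is finite, it follows that $\E\big[|\log Z_0'(1)|^\beta\big]=\infty$.
\end{proof}

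\begin{thebibliography}{JKSS26}

\bibitem[Bea83]{Bea83}
Alan F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics, vol.~91, Springer, 1983.

\bibitem[Bus92]{Bus92}
Peter Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics, vol.~106, Birkh\"auser, 1992.

\bibitem[DP86]{DP86}
Eric D'Hoker and D.~H. Phong, \emph{On determinants of Laplacians on Riemann surfaces}, Comm. Math. Phys. \textbf{104} (1986), no.~4, 537--545.

\bibitem[GLN24]{GLN24}
Renan Gross, Guy Lachman, and Asaf Nachmias, \emph{A sharp lower bound on the small eigenvalues of surfaces}, arXiv:2407.21780.

\bibitem[GLN26]{GLN26}
Renan Gross, Guy Lachman, and Asaf Nachmias, \emph{Determinants of Laplacians on converging hyperbolic surfaces}, arXiv:2601.00338.

\bibitem[HW24]{HW24}
Yuxin He and Yunhui Wu, \emph{Averages of determinants of Laplacians over moduli spaces for large genus}, arXiv:2411.12971.

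\bibitem[Iwa02]{Iwa02}
Henryk Iwaniec, \emph{Spectral methods of automorphic forms}, second ed., Graduate Studies in Mathematics, vol.~53, American Mathematical Society, 2002.

\bibitem[JKSS26]{JKSS26}
Jay Jorgenson, J\"urg Kramer, Lejla Smajlovi\'c, and Polyxeni Spilioti, \emph{Deterministic and probabilistic asymptotics for Faltings's delta function}, arXiv:2612.21972.

\bibitem[Mir07]{Mir07}
Maryam Mirzakhani, \emph{Simple geodesics and Weil-Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), no.~1, 179--222.

\bibitem[Mir13]{Mir13}
Maryam Mirzakhani, \emph{Growth of Weil-Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013), no.~2, 267--300.

\bibitem[Mon22]{Mon22}
Laura Monk, \emph{Benjamini-Schramm convergence and spectra of random hyperbolic surfaces of high genus}, Anal. PDE \textbf{15} (2022), no.~3, 727--752.

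\bibitem[MP19]{MP19}
Maryam Mirzakhani and Bram Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019), no.~4, 869--889.

\bibitem[Nau23]{Nau23}
Fr\'ed\'eric Naud, \emph{Determinants of Laplacians on random hyperbolic surfaces}, J. Anal. Math. \textbf{151} (2023), 265--291.

\bibitem[Sar87]{Sar87}
Peter Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. \textbf{110} (1987), no.~1, 113--120.

\bibitem[Wol87]{Wol87}
Scott A. Wolpert, \emph{Asymptotics of the spectrum and the Selberg zeta function on the space of Riemann surfaces}, Comm. Math. Phys. \textbf{112} (1987), no.~2, 283--315.

\bibitem[WX22]{WX22}
Yunhui Wu and Yuhao Xue, \emph{Random hyperbolic surfaces of large genus have first eigenvalues greater than $\frac{3}{16}-\epsilon$}, Geom. Funct. Anal. \textbf{32} (2022), no.~2, 340--410.

\end{thebibliography}

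\end{document}
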